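\documentclass{amsart}
\usepackage{amssymb}
\title[Restrictions of Macdonald functions]{Restrictions of Macdonald functions and kernel functions for exceptional dual pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{icor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\oo}{\mathfrak o}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\mC}{\mathrm{mC}}
\begin{document}

\begin{abstract}
We prove that the solutions of Macdonald's $q$-difference equations inherit the branching laws of unramified representations of $p$-adic groups. If a Hecke operator of a subgroup $H\subset G$ annihilates the spherical vector of a representation of $G$, then the corresponding difference operator annihilates the restriction, to the torus of $H$, of every solution attached to that representation. The minimal representations of $E_6$, $E_7$, $E_8$ then give kernel functions which match all Macdonald operators for the pairs of root systems $(A_2,G_2)$, $(G_2,C_3)$, $(G_2,F_4)$.
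\end{abstract}
\maketitle

\section{Introduction}

Macdonald \cite{Mac1} attached commuting $q$-difference operators to every root system. For a minuscule coweight $\xi$ his operator is
\begin{equation}\label{min}
\sum_{\eta\in W\xi}\ \prod_{\langle\alpha,\eta\rangle=1}\frac{1-tx^\alpha}{1-x^\alpha}\ \tau_\eta ,
\qquad (\tau_\eta f)(x)=f(q^\eta x).
\end{equation}
In type $C_n$ this is the operator $E$ studied by Mimachi \cite{Mi}. He found that a $q$-Jordan--Pochhammer integral in $2n$ variables, which solves the eigenvalue problem of type $A_{2n-1}$, becomes an eigenfunction of $E$ on the torus of $Sp(2n)\subset GL(2n)$. Thus a solution for one root system produced a solution for another by restriction.

Our aim is to find the general law behind this phenomenon. Subsystems of Macdonald's equations for a group $G$ are indexed by modules over the affine Hecke algebra \cite{Ch,St}, and so are the unramified representations of $G$ over a local field \cite{Bo}. Theorem 1 says that this correspondence respects restriction to a subgroup: the Hecke equations satisfied by the spherical vector become $q$-difference equations satisfied by the restricted solutions. It holds in all types. It requires neither polynomial solutions nor an integral representation, and it applies to isolated representations as well as to families.

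The main application is Theorem 2. Let $f$ solve the system of rank $n+1$ attached to the minimal representation of $E_n$. Its restriction to the torus of an exceptional dual pair is a kernel function for the two families of Macdonald operators. For instance, from $E_7$ we obtain functions $\Psi(x,y)$ with
$$E_y\Psi=\bigl(L_{G_2,x}+(1+t)(1+t^2)(1+t^3)\bigr)\Psi ,$$
where $E$ is the operator of \cite{Mi} for $C_3$ and $L_{G_2}$ is Macdonald's operator \eqref{qmin} for $G_2$.\medskip

Kernel functions are a basic tool for classical root systems (see \cite{MN,KNS}). We know of no earlier kernel identities linking the Macdonald operators of these three pairs. Rains and Vazirani \cite{RV} found Macdonald analogues of the branching laws of classical symmetric pairs. The $p$-adic input for Theorem 2 is a theorem of Savin and Woodbury \cite{SW}, which builds on \cite{MS}.

The proof of Theorem 1 uses motivic Chern classes \cite{BSY,FRW}. Their relation with Demazure--Lusztig operators is due to \cite{AMSS}, and Segre classes of opposite affine Schubert cells were studied in \cite{SXZ}; see also \cite{BFS} for a related geometric view of Macdonald polynomials. What we add is that these classes are determined by point counts, by a theorem of Katz \cite{HR}, and that this transports relations from the $p$-adic side. We do not prove a converse to Theorem 1, and we do not treat unequal parameters.\medskip

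In all that follows, groups are split, connected and reductive. The letters $q,t$ denote indeterminates in operator identities. When we speak of solutions, $0<q<1$ and $t$ is a nonzero complex number.

\section{Restrictions of Macdonald systems}

Let $G$ be a group with maximal torus $T$, coweight lattice $X^\vee=X_*(T)$ and Weyl group $W$. Let $\rho$ be half the sum of the positive roots. For an affine root $a=\alpha+n\delta$ put $x^a=q^nx^\alpha$; unless stated otherwise, affine roots are real. The group $X^\vee\rtimes W$ acts on functions on $T$. It is generated by the reflections $s_i$ in the simple affine roots $\alpha_i$ and by the group $\Omega$ of elements of length zero.

Fix a nonzero polynomial $d(t)$ and put $A=\mathbb C[t^{\pm1},d(t)^{-1}]$. The affine Hecke algebra $\HH$ over $A$ is generated by $\Omega$ and
$$T_i=t+\frac{1-tx^{\alpha_i}}{1-x^{\alpha_i}}\,(s_i-1).$$
Let $\MM$ be the $\HH$-module generated by a vector $m_0$ with the relations $T_im_0=tm_0$ for $s_i\in W$. For $m=hm_0\in\MM$ let
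$$\overline m=\sum_{\xi\in X^\vee}\overline m_\xi(x)\,\tau_\xi$$
be the difference operator which agrees with $h$ on $W$-invariant functions. Its coefficients lie in the ring $\OO$ obtained from $A[q^{\pm1}][T]$ by inverting all $1-x^a$ and $1-tx^a$. The map $m\mapsto\overline m$ identifies $\OO\otimes_A\MM$ with $\DD=\bigoplus_\xi\OO\tau_\xi$; see \eqref{bs} below.

For a virtual character $\chi$ of the dual group, let $h_\chi\in\MM$ be the spherical element with Satake transform $\chi$. Then $D_\chi=\overline{h_\chi}$ is the Macdonald operator with eigenvalue $\chi(q^\lambda t^\rho)$ on the Macdonald polynomial $P_\lambda$ \cite{Mac2}. This needs $t^{1/2}$ in general, but not for the dual pairs considered below.\medskip

A {\it spherical module} is an $\HH$-module $M$, free of finite rank over $A$, with a generator $v$ such that $T_iv=tv$ for $s_i\in W$. Let $\aaa$ be the kernel of $\MM\to M$, $m_0\mapsto v$. The {\it Macdonald system of type $M$} is
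\begin{equation}\label{sys}
\overline a\,f=0\qquad(a\in\aaa).
\end{equation}
The joint eigenvalue problem for the $D_\chi$ is the case of a module of rank $|W|$, and its quotients give the subsystems.

Since $\OO\otimes\HH=\OO\rtimes(X^\vee\rtimes W)$, the span $\OO\overline\aaa$ is a left ideal of $\DD$ with quotient $\OO\otimes M$. Hence, if $d(t)\neq0$, the solutions of \eqref{sys} on an orbit $q^{X^\vee}x$ which avoids the hypersurfaces $x^a=1$, $tx^a=1$ form a space of dimension $\operatorname{rank}M$. In first order form, \eqref{sys} is a quantum affine Knizhnik--Zamolodchikov equation \cite{Ch,St}.

The module $M$ also defines representations. Let $F$ be a local field with ring of integers $\oo$ and finite residue field $k$, where $d(|k|)\ne0$. Let $I\subset G(\oo)$ be the Iwahori subgroup. At $t=|k|$, the module $\MM$ becomes the space of $I$-invariant functions of finite support on $G(F)/G(\oo)$. We define
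$$\Pi_M(F)=C_c\bigl(G(F)/G(\oo)\bigr)\big/\text{(the $G(F)$-span of $\aaa$)},$$
and we write $v$ also for the image of $m_0$ in it. If $M$ is irreducible at $t=|k|$, then $\Pi_M(F)$ is the irreducible unramified representation whose $I$-invariants are $M|_{t=|k|}$ \cite{Bo}.\medskip

Now let $H\subset G$ be a subgroup defined over $\mathbb Z[1/N]$ for some $N$, with maximal torus $T_H\subset T$. We assume that {\it no root of $G$ is trivial on $T_H$}. Let $\OO_H$ be obtained from $A[q^{\pm1}][T_H]$ by inverting all $1-q^nx^\mu$ and $1-tq^nx^\mu$, where $\mu$ is a nontrivial character of $T_H$. Restriction of functions maps $\OO$ to $\OO_H$.

An element $b$ of the module $\MM_H$ of $H$ has two meanings. It gives a difference operator $\overline b$ on $T_H$. It is also a function on $H(F)/H(\oo)\subset G(F)/G(\oo)$, and so gives a vector $bv\in\Pi_M(F)$. Our main result compares the two.

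\begin{thm}
Let $M$ be a spherical module for $G$ and let $b\in\MM_H$. Suppose that, outside finitely many residue characteristics, $bv=0$ in $\Pi_M(F)$ either for all fields $F=k((z))$ or for all $p$-adic fields $F$. Then
\begin{equation}\label{main}
\overline b=\sum_j\beta_j(x)\,\overline{a_j}\qquad(x\in T_H)
\end{equation}
for finitely many $a_j\in\aaa$ and $\beta_j\in\OO_H$. In particular, if $d(t)\neq 0$, every solution $f$ of the Macdonald system of type $M$ satisfies
$$\overline b\,\bigl(f|_{T_H}\bigr)=0 .$$
\end{thm}

On the right of \eqref{main} the coefficients are restricted to $T_H$, while all shifts $\tau_\xi$, $\xi\in X^\vee$, are allowed. Accordingly, $f$ is assumed to be defined at the points $q^\xi x$ for generic $x\in T_H$. It need not be $W$-invariant, and it may be multivalued.\medskip

We turn to the minimal representation. Let $G$ be adjoint of type $E_n$, $n=6,7,8$. Number the nodes of the affine Dynkin diagram by $0,\dots,n$. Put $a_{ii}=1+t$, and put $a_{ij}=0$ for distinct non-adjacent nodes. For adjacent nodes put $a_{ij}=-1$ if $i$ is at even distance from the branch node, and $a_{ij}=-t$ otherwise. Let $M_{\min}$ have the basis $u_0,\dots,u_n$, permuted by $\Omega$ as the nodes are, with
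\begin{equation}\label{refl}
T_iu_j=tu_j-a_{ij}u_i .
\end{equation}
Take $d(t)=\det(a_{ij})_{i,j\ge0}\cdot\det(a_{ij})_{i,j\ge1}$. The zeros of $d$ lie on the unit circle. There is a unique $v\in u_0+\sum_{j\ge1}Au_j$ with $T_iv=tv$ for $i\ge1$. Since $(t-T_0)v$ is a unit multiple of $u_0$, this vector generates $M_{\min}$.

We call the system of type $M_{\min}$ the {\it minimal system}. It has rank $n+1$. If $f$ is a $W$-invariant solution and $f_j$ is the image of $u_j$ under $v\mapsto f$, then \eqref{refl} reads
$$s_if_j=f_j-a_{ij}\,\frac{1-x^{\alpha_i}}{1-tx^{\alpha_i}}\,f_i\qquad(0\le i,j\le n).$$

Consider the split dual pairs $H=H_1\times H_2\subset G$ of \cite{SW}, with the following homomorphisms $r:\widehat H_1\times SL_2\to\widehat H_2$ of dual groups.
$$\begin{array}{c|c|c|l}
G&H_1&H_2&\qquad r\\ \hline
E_6&PGL_3&G_2&SL_3\subset G_2\\
E_7&G_2&PGSp_6&G_2\subset Spin_7\\
E_8&G_2&F_4&G_2\times SO_3\subset F_4
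\end{array}$$
The map $r$ is trivial on $SL_2$ in the first two cases. For a character $\chi$ of $\widehat H_2$ put
$$(r^*\chi)(s)=\chi\bigl(r(s,\operatorname{diag}(t^{1/2},t^{-1/2}))\bigr).$$

\begin{thm}
Let $d(t)\ne0$, let $f$ be a solution of the minimal system of $E_n$, and let $\Psi(x,y)$ be its restriction to $T_{H_1}\times T_{H_2}$. Then, for every character $\chi$ of $\widehat H_2$,
$$D_{\chi,\,y}\,\Psi(x,y)=D_{r^*\chi,\,x}\,\Psi(x,y).$$
\end{thm}

The lowest cases can be written out. For $R=G_2$ or $F_4$, Macdonald's quasi-minuscule operator is
\begin{equation}\label{qmin}
L_R=\sum_{\alpha\ \mathrm{long}}\frac{1-qtx^\alpha}{1-qx^\alpha}
\prod_{\langle\beta,\alpha^\vee\rangle>0}\frac{1-tx^\beta}{1-x^\beta}\ (\tau_{\alpha^\vee}-1).
\end{equation}
Let $E'$, $E''$ be the two operators \eqref{min} of type $A_2$, and let $E$ be that of type $C_3$. Put $[m]=(t^{m/2}-t^{-m/2})/(t^{1/2}-t^{-1/2})$.

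\begin{icor}
For $G=E_6$, $E_7$, $E_8$ respectively,
\begin{align}
t^{-3}L_{G_2,y}\Psi&=\bigl(t^{-1}(E'_x+E''_x)+1-[7]\bigr)\Psi,\notag\\
E_y\Psi&=\bigl(L_{G_2,x}+(1+t)(1+t^2)(1+t^3)\bigr)\Psi,\notag\\
t^{-8}L_{F_4,y}\Psi&=\bigl(t^{-3}[3]\,L_{G_2,x}+[7]+2[5]-[17]\bigr)\Psi.\label{e8}
\end{align}
\end{icor}

The constants can be checked in the classical case $t=q^\nu$, $q\to1$. The differential counterpart of the minimal system is the system of \cite{CHL}, which for $E_8$ is
$$\partial_\xi\partial_\eta f+\frac\nu2\sum_{\alpha>0}(\alpha,\xi)(\alpha,\eta)\coth\frac\alpha2\ \partial_\alpha f+30\nu^2(\xi,\eta)f=0 .$$
Take twice the trace over the Cartan subalgebra of $F_4$ and subtract three times the trace over that of $G_2$. The roots which are nontrivial on both factors cancel. What remains is $(2\Delta_{F_4}-3\Delta_{G_2}+60\nu^2)\Psi=0$ for the Heckman--Opdam Laplacians, and this is the limit of \eqref{e8}.

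\section{Proof of Theorem 1}

Let a torus $\TT$ act on a smooth complex quasi-projective variety $X$. For a vector bundle $V$ put $\Lambda(V)=\sum_i(-t)^i\bigwedge^iV$. The motivic Chern class is an additive map
$$\mC:K_0^{\TT}(\mathrm{Var}/X)\to K_\TT(X)[t];$$
our $t$ is $-y$ in \cite{BSY,FRW,AMSS}. We use the following properties, for which see \cite[\S4]{AMSS}.
\begin{enumerate}
\item If $Y$ is smooth and $g:Y\to X$ is proper, then $\mC[Y\to X]=g_*\Lambda(T^*Y)$. Such classes generate the Grothendieck group. The map $\mC$ commutes with proper push-forward and with restriction to a subtorus.
\item If $\varphi:X'\to X$ is smooth, then
$\mC[Y\times_XX'\to X']=\Lambda(T^*_\varphi)\,\varphi^*\mC[Y\to X]$.
\end{enumerate}
By (1), multiplying $Y$ by $\mathbb A^1$ multiplies its class by $t$. For trivial $\TT$ and $X$ a point, $\mC[Y]$ is the value at $(t,1)$ of the Hodge--Deligne polynomial of $Y$.

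Katz's theorem \cite[\S2.1 and Appendix]{HR} states the following. Suppose that $Y$ has a model over a finitely generated ring whose number of points is $P(|k|)$ for every homomorphism from that ring to a finite field $k$, with $P$ a fixed polynomial. Then the Hodge--Deligne polynomial of $Y$ is $P(uv)$.

Consequently two varieties $Y,Y'$ with the same point counts have the same Hodge--Deligne polynomial. Indeed, embed the pieces of a stratification of $Y'$ in a disjoint union of affine spaces, with complement $Y''$, and apply the theorem to $Y\sqcup Y''$.

\begin{lem}
Let $\TT$ act linearly on a vector space $U$, and let $Y_j\to U$ be finitely many equivariant morphisms of quasi-projective varieties, all defined over $\mathbb Z[1/N]$. Let $c_j\in A$. Suppose that
$$\sum_jc_j(|k|)\,\#(Y_j)_u(k)=0$$
for all finite fields $k$ outside finitely many characteristics and all $u\in U(k)$, where $(Y_j)_u$ is the fibre over $u$. Then $\sum_jc_j(t)\,\mC[Y_j\to U]=0$.
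\end{lem}

{\it Proof.} Clear denominators and expand the coefficients in a basis of $\mathbb C$ over $\mathbb Q$. This reduces us to $c_j\in\mathbb Z[t]$. Replacing $t$ by $\mathbb A^1$, we obtain a class $\kappa\in K_0^\TT(\mathrm{Var}/U)$ whose fibres have zero point counts. A Laurent polynomial is zero if it vanishes on all one-parameter subgroups, so we may assume that $\TT=\mathbb G_m$.

First let $P$ be a smooth projective variety without group action, and let $\kappa'\in K_0(\mathrm{Var}/P)$ have fibres with zero point counts. We claim that $\chi(P,\mC(\kappa')\otimes L)=0$ for every line bundle $L$.

Let $L_1,\dots,L_s$ be very ample, not necessarily distinct, with $s\ge0$. Let $D$ be the intersection of general members of their linear systems. Then
\begin{equation}\label{adj}
\mC[\kappa'|_D\to\mathrm{pt}]=\chi\bigl(P,\mC(\kappa')\,e_1\cdots e_s\bigr),
\qquad e_i=\frac{1-L_i^{-1}}{1-tL_i^{-1}}.
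\end{equation}
For a smooth projective variety over $P$ this follows from Bertini's theorem and the conormal sequence, and in general it follows by additivity. The class $\kappa'|_D$ has zero point counts over a finitely generated ring of definition of $D$. By Katz's theorem the left side of \eqref{adj} vanishes. Now $e_i$ is nilpotent in $K(P)\otimes\mathbb Q(t)$, and $L_i^{-1}=(1-e_i)/(1-te_i)$. Hence $L_i^{\pm1}$ are polynomials in $e_i$. The claim follows, since every line bundle is a quotient of two very ample ones.

Next, for $m\ge1$ and a $\mathbb G_m$-variety $Y$ put
$$Y^{(m)}=\bigl(Y\times(\mathbb A^{m+1}\setminus0)\bigr)/\mathbb G_m .$$
This is a Zariski locally trivial bundle over $\mathbb P^m$ with fibre $Y$. Hence the class $\kappa^{(m)}$ over the vector bundle $U^{(m)}$ has fibres with zero point counts. Regard it as a class over the projective completion $P$ of $U^{(m)}$. The group $K(P)$ is generated by line bundles and its Euler pairing is nondegenerate. By the claim, $\mC(\kappa^{(m)})=0$ on $P$, and so also on $U^{(m)}$.

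On the other hand, $\mC(\kappa^{(m)})$ is $\Lambda(T^*\mathbb P^m)$ times the image of $\mC(\kappa)$ under
$$K_{\mathbb G_m}(U)=\mathbb Z[L^{\pm1}]\longrightarrow K(U^{(m)})=\mathbb Z[L]/(L-1)^{m+1}.$$
This is immediate for the generators in (1). As $\Lambda(T^*\mathbb P^m)$ is invertible over $\mathbb Q(t)$, the Laurent polynomial $\mC(\kappa)$ is divisible by every power of $L-1$. Therefore it is zero.\quad\qed\medskip

Lemma 1 already explains the identity on which \cite{Mi} rests. Let $U$ be symplectic of dimension $2n$, and let $Y$ be the variety of pairs consisting of a Lagrangian subspace and a vector in it. There are $\prod_{i=1}^n(1+|k|^i)$ Lagrangian subspaces, and $\prod_{i=1}^{n-1}(1+|k|^i)$ of them contain a given nonzero vector. Thus
$$\mC[Y\to U]=\prod_{i=1}^{n-1}(1+t^i)\,\bigl(\mC[U]+t^n\,\mC[0]\bigr).$$
Localization at the fixed points turns this into Lemma 2 of \cite{Mi}.\medskip

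We now pass to the affine Grassmannian $\Gr=G((z))/G[[z]]$; see \cite{Ku} for the standard facts used here. The torus $\widetilde T=T\times\mathbb G_m$ acts on it, the second factor by loop rotation. We write $x^a$ for the class of the dual of the character $a$ of $\widetilde T$.

Let $I^-\subset G[z^{-1}]$ be the opposite Iwahori subgroup. Put
$$C_\xi=I\,z^\xi,\qquad S^\eta=I^-z^\eta\qquad(\xi,\eta\in X^\vee).$$
Each of these families of orbits partitions $\Gr$. The intersection $S^\eta\cap C_\xi$ is empty unless $\eta\le\xi$ in the Bruhat order, and it is a point if $\eta=\xi$.

The module $\MM$ is spanned by the elements
$$m=(1+T_{i_1})\cdots(1+T_{i_l})\,\omega m_0,\qquad\omega\in\Omega.$$
Let $\pi:Z\to\Gr$ be the Bott--Samelson variety of this word. Over a finite field, $m$ is the function $\gamma\mapsto\#\pi^{-1}(\gamma)(k)$. For a fixed point $\zeta\in Z$ write $\pi(\zeta)=z^{\xi(\zeta)}$. Expanding the product by means of
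$$1+T_i=(1+s_i)\circ\frac{1-tx^{-\alpha_i}}{1-x^{-\alpha_i}},$$
we obtain
\begin{equation}\label{bs}
\overline m=\sum_{\zeta\in Z^{\widetilde T}}\ \prod_{a}\frac{1-tx^a}{1-x^a}\ \tau_{\xi(\zeta)},
\end{equation}
where $a$ runs over the weights of $T_\zeta Z$.

For each $\xi$ choose a reduced word for the shortest element of $\tau_\xi W$. The resulting elements $m_\xi$ form an $A$-basis of $\MM$. By \eqref{bs}, $\overline{m_\xi}$ is a unit of $\OO$ times $\tau_\xi$, plus lower terms. So the $\overline{m_\xi}$ form an $\OO$-basis of $\DD$.

Define
$$F^\eta_\xi=\frac{\mC[S^\eta\cap C_\xi\to C_\xi]\big|_{z^\xi}}{\Lambda(T^*_{z^\xi}C_\xi)}\in\OO .$$
For fixed $\xi$, this vanishes for all but finitely many $\eta$.

Let $\Gamma\subset\Gr$ be a closed finite union of cells $C_\xi$. The pro-unipotent radical of $I$ acts on $\Gamma$ through a finite-dimensional unipotent quotient $U$, transitively on each cell. By the exponential map, $U$ is a vector space with a linear action of $\widetilde T$.

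Let $\pi:Z\to\Gamma$ be a Bott--Samelson variety either of $G$ or of $H$. In the second case $\pi$ is composed with $\Gr_H\to\Gr$. Let $\TT$ be $\widetilde T$ or $\widetilde T_H$ accordingly, and let $m$ be the corresponding element of $\MM$ or $\MM_H$. Put
$$Y^\eta=\{(u,\zeta)\in U\times Z:\ u^{-1}\pi(\zeta)\in S^\eta\}.$$

\begin{lem}
In $\TT$-equivariant $K$-theory,
$$\mC[Y^\eta\to U]\big|_e=\Lambda(T_e^*U)\sum_\xi\overline m_\xi\,F_\xi^\eta .$$
\end{lem}

{\it Proof.} Let $G_1\subset G[z^{-1}]$ be the kernel of evaluation at $z=\infty$. The group $z^\xi G_1z^{-\xi}$ acts simply transitively on an open neighbourhood of $z^\xi$ in $\Gr$. It is the direct product, as an ind-variety, of its intersections with $I^-$ and with $I$. On this neighbourhood, therefore,
$$p_\xi(u^-u^+z^\xi)=u^+z^\xi\qquad(u^-\in I^-,\ u^+\in I)$$
defines a $\widetilde T$-equivariant retraction onto $C_\xi$ which preserves every $S^\eta$.

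Let $\zeta\in Z$ be a fixed point and let $\xi=\xi(\zeta)$. The map
$$\varphi(u,\zeta')=p_\xi\bigl(u^{-1}\pi(\zeta')\bigr)\in C_\xi$$
is defined near $(e,\zeta)$. Its restriction to $U\times\{\zeta\}$ is the orbit map $u\mapsto u^{-1}z^\xi$, which is smooth. So $\varphi$ is smooth on a $\TT$-stable neighbourhood of $(e,\zeta)$, and there $Y^\eta=\varphi^{-1}(S^\eta\cap C_\xi)$. Property (2) gives
$$\mC[Y^\eta\to U\times Z]\big|_{(e,\zeta)}=\Lambda(T_e^*U)\,\Lambda(T^*_\zeta Z)\,F^\eta_\xi .$$
Push forward along the smooth proper map $U\times Z\to U$ and restrict to $e$. The Lefschetz fixed point formula on $Z$, together with \eqref{bs} for $G$ or $H$, gives the assertion.\quad\qed\medskip

For functions $c$ and $\phi$ on $\Gr(k)$, with $\phi$ of finite support, put $\langle c,\phi\rangle=\sum_\gamma c(\gamma)\phi(\gamma)$.

\begin{lem}
Let $\ell:\MM\to A$ be an $A$-linear form vanishing on $\aaa$. There are $c_\eta\in A$, $\eta\in X^\vee$, with the following property. For every finite field $k$ with $d(|k|)\neq0$, the function $c$ on $\Gr(k)$ which equals $c_\eta(|k|)$ on $S^\eta(k)$ satisfies
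$$\langle c,m\rangle=\ell(m)\big|_{t=|k|},\qquad\langle c,ga\rangle=0$$
for all $m\in\MM$, $a\in\aaa$ and $g\in G(k((z)))$.
\end{lem}

{\it Proof.} The number $\langle 1_{S^\eta},m_\xi\rangle$ is a polynomial $R_{\eta\xi}$ in $|k|$. This follows by induction on the length of the word: each projective line added in the Bott--Samelson construction meets two $I^-$-orbits of the affine flag variety, one in a point and the other in an affine line. The matrix $(R_{\eta\xi})$ is unitriangular. Hence the equations
$$\sum_{\eta\le\xi}c_\eta R_{\eta\xi}=\ell(m_\xi)$$
have a solution in $A$. This proves the first identity.

For $a\in\aaa$, the function $\psi(g)=\langle c,ga\rangle$ is left $I^-$-invariant and right $I$-invariant. By the Birkhoff decomposition it is determined by its values on $X^\vee\rtimes W$. Since $T_wa\in\aaa$, we have
$$0=\langle c,T_wa\rangle=\sum_{g\in IwI/I}\psi(g)=\psi(w)+\sum_{w'<w}n_{w'}\,\psi(w')$$
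with certain integers $n_{w'}$. Induction on $w$ gives $\psi=0$.\quad\qed\medskip

We can now prove Theorem 1. Assume first that $bv=0$ over the fields $k((z))$. Discarding finitely many characteristics, we may assume that $d(|k|)\ne0$ and that the finitely many varieties used below have their standard models over $k$.

Take $\ell$ and $c_\eta$ as in Lemma 3, and put
$$F_\xi=\sum_\eta c_\eta F^\eta_\xi\in\OO .$$
Let $m\in\MM$ be a Bott--Samelson element for $G$. The weighted point count of the fibre of $\sum_\eta c_\eta[Y^\eta\to U]$ over $u\in U(k)$ is
$$\langle c,u^{-1}m\rangle=\langle c,m\rangle=\ell(m)\big|_{t=|k|},$$
because $m$ is $I$-invariant. Apply Lemma 1 to $\sum_\eta c_\eta[Y^\eta]-\ell(m)[U]$. By Lemma 2, after cancelling the nonzero factor $\Lambda(T_e^*U)$, we get
\begin{equation}\label{one}
\sum_\xi\overline m_\xi F_\xi=\ell(m).
\end{equation}
By linearity this holds for every $m\in\MM$.

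Next write $b=\sum_j\lambda_jb^{(j)}$, where $\lambda_j\in A$ and the $b^{(j)}$ are Bott--Samelson elements for $H$. Choose $\Gamma$ containing the images of their varieties, and let $Y^\eta_j$ be the corresponding incidence varieties. The weighted point count of the fibre of $\sum_{j,\eta}\lambda_jc_\eta[Y^\eta_j\to U]$ over $u$ is $\langle c,u^{-1}b\rangle$. By hypothesis, $b$ lies in the $G(k((z)))$-span of $\aaa$. So this count vanishes, by Lemma 3. Lemmas 1 and 2 for the torus $\widetilde T_H$ now give
\begin{equation}\label{two}
\sum_\xi\overline b_\xi\,F_\xi\big|_{T_H}=0 .
\end{equation}

The restrictions of the $\overline{m_\eta}$ form a basis of $\OO_H\otimes_\OO\DD$, so we may write
$$\overline b=\sum_\eta\beta_\eta\,\overline{m_\eta},\qquad\beta_\eta\in\OO_H .$$
By \eqref{one} and \eqref{two}, $\sum_\eta\beta_\eta\,\ell(m_\eta)=0$. This holds for every $\ell$ vanishing on $\aaa$. Since $M=\MM/\aaa$ is free over $A$, it follows that
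$$\sum_\eta\beta_\eta\otimes m_\eta\in\OO_H\otimes_A\aaa ,$$
which is \eqref{main}. The denominators of $\OO_H$ remain nonzero functions on $T_H$ when $q$ and $t$ take numerical values with $d(t)\ne0$. Hence \eqref{main} may be applied to any solution $f$.\medskip

It remains to deduce the hypothesis for $k((z))$ from that for $p$-adic fields. Let $J_m\subset G(\oo)$ be a principal congruence subgroup which fixes the support of $b$ pointwise; the level $m$ can be chosen independently of the field. Regard $b$ and the elements of $\aaa$ as $J_m$-biinvariant functions on $G(F)$. Then $bv=0$ means that $b$ lies in the left ideal generated by $\aaa$ in the Hecke algebra of $(G(F),J_m)$.

By Kazhdan's theorem \cite{Ka}, for given $k$ and $m$ there is a $p$-adic field $F'$ with residue field $k$ such that these Hecke algebras for $k((z))$ and $F'$ are isomorphic. The isomorphism sends the double coset of $g_1z^\xi g_2$ to that of $g_1'\varpi^\xi g_2'$, where $g_i$ and $g'_i$ correspond under
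$$G(k[z]/z^m)\cong G(\oo'/\varpi^m).$$
It therefore preserves the functions in $\MM$. It also preserves $b$, which is a combination of Iwahori orbits of $H$ through points $z^\xi$. So $bv=0$ over $F'$ implies $bv=0$ over $k((z))$. Theorem 1 is proved.

\section{Proof of Theorem 2}

We use two known facts over a $p$-adic field $F$, and only for large $p$.

First, the minimal representation $\Pi$ of $G(F)$ is the irreducible unramified representation whose Satake parameter comes from the subregular $SL_2$ in the dual group. Its Iwahori invariants form Lusztig's module \eqref{refl} at $t=|k|$; see \cite{Lu} and \cite[\S4.1]{KP}. Twisting the action of $\Omega$ by a character would multiply the Satake parameter by a central element. Our action is the untwisted one, because at $t=1$ it is the natural action on the span of the affine roots, where translations are unipotent. Thus $\Pi=\Pi_{M_{\min}}(F)$.

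Second, the main theorem of \cite{SW} states that, for the dual pairs in our table and every character $\chi$ of $\widehat H_2$, the Hecke operators $h_\chi$ of $H_2(F)$ and $h_{r^*\chi}$ of $H_1(F)$ coincide on the vectors of $\Pi$ fixed by $H_1(\oo)\times H_2(\oo)$. Here $t=|k|$.

The vector $v$ is among these. Hence
$$b=m_0\otimes h_\chi-h_{r^*\chi}\otimes m_0\in\MM_H$$
satisfies $bv=0$. Its coefficients lie in $\mathbb C[t^{\pm1}]$, since $\rho$ is integral on the coweights of $H_1$ and $H_2$, and $SL_2$ acts through $SO_3$.

To check the condition on $T_H$, decompose the adjoint representation of $G$ under $H_1\times H_2$:
\begin{align*}
78&=(8,1)+(1,14)+(8,7),\\
133&=(14,1)+(1,21)+(7,14),\\
248&=(14,1)+(1,52)+(7,26).
\end{align*}
The zero weight spaces have dimensions $2+2+2$, $2+3+2$ and $2+4+2$. These are the ranks of $G$, so no root is trivial on $T_H$. Theorem 1 now applies to $\overline b=D_{\chi,y}-D_{r^*\chi,x}$, and Theorem 2 follows.\quad\qed\medskip

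For Corollary 1, let $\chi_N$ denote the irreducible character of dimension $N$ which is minuscule or quasi-minuscule for the dual group in question. The operator \eqref{min} is $t^{\langle\rho,\xi\rangle}D_\chi$ for the minuscule character $\chi$. Hence
$$E'+E''=t\,(D_{\chi_3}+D_{\bar\chi_3}),\qquad E=t^3D_{\chi_8}.$$
For the highest root $\theta$ and the quasi-minuscule character $\chi$ we have
$$L_R=t^{\langle\rho,\theta^\vee\rangle}\bigl(D_\chi-\chi(t^\rho)\bigr)$$
by \cite{Mac1}. Therefore
$$D_{\chi_7}=t^{-3}L_{G_2}+[7],\qquad D_{\chi_{26}}=t^{-8}L_{F_4}+[17]+[9].$$
The branching rules along $r$ are
$$r^*\chi_7=\chi_3+\bar\chi_3+1,\qquad r^*\chi_8=\chi_7+1,\qquad r^*\chi_{26}=[3]\,\chi_7+[5].$$
Substituting them in Theorem 2, and using
$$t^3([7]+1)=(1+t)(1+t^2)(1+t^3),\qquad[3][7]=[9]+[7]+[5],$$
we obtain the three identities.\quad\qed

\end{document}
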